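\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\intr}{\operatorname{int}}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Muckenhoupt's theorem with general measures]{Muckenhoupt's theorem for centered maximal operators with general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weighted $L^p$ estimates for the centered Hardy--Littlewood maximal operator of an arbitrary Radon measure $\mu$ on $\R^n$. For averages over cubes, we show that the $A_p(\mu)$ condition is sufficient, with the sharp bound $[w]_{A_p(\mu)}^{1/(p-1)}$. This removes the hypothesis on $\mu$ from a theorem of Orobitg and P\'erez, and it covers measures with atoms, for which no reverse H\"older inequality is available. For averages over Euclidean balls, we show that the corresponding statement is false for all $n\geq 3$ and $1<p<\infty$, even when $\mu$ has a bounded continuous density.
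\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the extent to which Muckenhoupt's theorem on the weighted maximal function depends on the underlying measure.

Let $\mu$ be a Radon measure on $\R^n$. Cubes and balls are closed, cubes have sides parallel to the axes, and $Q(x,r)=x+[-r,r]^n$. We write $\av{f}{E}=\mu(E)^{-1}\int_Ef\,d\mu$, and sets of measure zero are omitted from all suprema. The two operators of interest are
\[
M_\mu f(x)=\sup_{r>0}\av{|f|}{Q(x,r)},\qquad M^\circ_\mu f(x)=\sup_{r>0}\av{|f|}{B(x,r)}.
\]
By the Besicovitch covering theorem, both are of weak type $(1,1)$ and bounded on $L^p(\mu)$, $1<p<\infty$, whatever $\mu$ is. Given a weight $w$, positive and finite $\mu$-a.e., we set $\sigma=w^{1-p'}$ and
\[
[w]_{A_p(\mu)}=\sup_{Q\text{ cube}}\av{w}{Q}\av{\sigma}{Q}^{p-1},\qquad
[w]_{A^\circ_p(\mu)}=\sup_{B\text{ ball}}\av{w}{B}\av{\sigma}{B}^{p-1}.
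\]
As usual, $w(E)=\int_Ew\,d\mu$ and $L^p(w)=L^p(w\,d\mu)$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\av{|f|}{Q}^p\leq \frac{[w]_{A_p(\mu)}}{w(Q)}\int_Q|f|^pw\,d\mu,
\end{equation}
and likewise for balls. So each condition implies the weighted weak type $(p,p)$ of the corresponding operator, for every $\mu$. The problem is the strong type.

For Lebesgue measure the strong type is Muckenhoupt's theorem \cite{Muc72}, and Buckley \cite{Buc93} found that the optimal power of the characteristic is $1/(p-1)$. The classical proof \cite{CF74} uses a reverse H\"older inequality to pass from $A_p$ to $A_{p-\varepsilon}$, and then interpolates. Building on \cite{MMNO00}, Orobitg and P\'erez \cite{OP02} showed that this works for $M_\mu$ without doubling, provided that
\begin{equation}\label{eq:H}\tag{H}
\mu(H)=0\quad\text{for every hyperplane $H$ orthogonal to a coordinate axis.}
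\end{equation}
Quantitative forms of their reverse H\"older inequality are in \cite{LPR17}. A measure without atoms satisfies \eqref{eq:H} in some coordinate system \cite{MMNO00}, but atoms are a real obstruction to the method. If $\mu=\delta_0+\varepsilon\delta_1$, $w(0)=1$ and $w(1)=\varepsilon^{p-1}$, then $[w]_{A_p(\mu)}\leq2^{p-1}$, while $[w]_{A_s(\mu)}\to\infty$ as $\varepsilon\to0$ for each $1<s<p$.

There are also proofs of Muckenhoupt's theorem that avoid self-improvement \cite{ChF83,Jaw86,Ler08}. In the absence of doubling they call for the \emph{uncentered} maximal operator of the measure $\sigma\,d\mu$. On the line that operator is bounded for every measure, so Lerner's argument \cite{Ler08} takes care of $n=1$. In higher dimensions the uncentered maximal theorem fails \cite{Sjo83,Inf11}.

Two questions remain, and we know of no answer to either in the literature. Can \eqref{eq:H} be dropped when $n\geq2$? Can cubes be replaced by balls? Our first result answers the first question.

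\begin{ltheorem}\label{th:A}
Let $\mu$ be any Radon measure on $\R^n$, let $1<p<\infty$ and let $w\in A_p(\mu)$. Then
\[
\|M_\mu\|_{L^p(w)\to L^p(w)}\lesssim_{n,p}[w]_{A_p(\mu)}^{\frac1{p-1}}.
\]
\end{ltheorem}

The exponent is optimal already for Lebesgue measure \cite{Buc93}. The proof is a weighted version of the classical $TT^*$ argument of Kolmogorov, Seliverstov and Plessner for a linearized maximal operator. It uses no maximal operator associated with $\sigma$. It bounds the $p$-th power of the norm of $M_\mu$ by the first power of the norm of a slightly less centered operator, and we iterate this inequality in the manner of Moser.

The shape of the averaging sets enters through one fact: the relevant intersections of two cubes are unions of $2^n$ cubes. Balls have no such property, and it was observed in \cite{MMNO00} that they behave worse than cubes for the John--Nirenberg inequality. That alone does not decide the second question, since Theorem \ref{th:A} holds where self-improvement fails. The answer is nevertheless negative.

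\begin{ltheorem}\label{th:B}
Let $n\geq3$ and $1<p<\infty$. There exist a measure $\mu$ on $\R^n$ with a bounded continuous density and a weight $w\in A_p^\circ(\mu)$ such that $M_\mu^\circ$ is not bounded on $L^p(w)$.
\end{ltheorem}

This measure satisfies \eqref{eq:H} in every coordinate system. Thus the theorem of Orobitg and P\'erez itself has no analog for balls, and no argument that treats cubes and balls alike can prove Theorem \ref{th:A}. We do not settle the case of discs in the plane; see Remark \ref{rem:plane}.

We prove Theorem \ref{th:A} in Section \ref{sec1}. In Section \ref{sec2} we build finite configurations of points on which the estimate for balls degenerates. In Section \ref{sec3} we assemble them into a single measure and prove Theorem \ref{th:B}.

\section{Weighted estimates for cubes}\label{sec1}

In this section $K=[w]_{A_p(\mu)}$, $|\cdot|_\infty$ is the maximum norm, and implicit constants depend only on $n$ and $p$.

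\subsection{Almost centered cubes}
The first lemma is a standard consequence of the covering theorem of Besicovitch and Morse \cite{Mor47}. We include the short proof.

\begin{lemma}\label{lem:cover}
Let $\mathcal F$ be a finite family of cubes of positive measure, and let $E_Q\subset\frac12Q$, $Q\in\mathcal F$, be disjoint Borel sets. Then
\[
\Big\|\sum_{Q\in\mathcal F}\frac{\one_Q}{w(Q)}\int_{E_Q}gw\,d\mu\Big\|_{L^p(w)}\lesssim\|g\|_{L^p(w)}.
\]
\end{lemma}

\begin{proof}
The adjoint operator is $h\mapsto\sum_Q\one_{E_Q}w(Q)^{-1}\int_Qhw\,d\mu$, which is a contraction on $L^\infty$. By interpolation it suffices to prove that it is of weak type $(1,1)$. This follows if every subfamily of $\mathcal F$ contains a family of bounded overlap that covers all of its half cubes.

Go through the subfamily by decreasing size, and keep $Q$ if some point of $\frac12Q$ is not in a cube kept earlier. Let $Q_1,Q_2,\dots$ be the kept cubes containing a given point $y$, in that order. Let $r_i$ be their half sides and $x_i\in\frac12Q_i$ the points just mentioned. Put $v_i=(x_i-y)/r_i\in[-2,2]^n$. If $i<k$ and $|v_i-v_k|_\infty\leq\frac12$, then $y+r_iv_k\in Q(x_i,r_i/2)\subset Q_i$. By convexity $x_k=y+r_kv_k\in Q_i$, which is false. So the $v_i$ are $\frac12$-separated, and their number is bounded.
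\end{proof}

Fix $0<a<b<\infty$, and for $j\geq0$ let $\theta_j=\frac12+2^{-j-2}$. We denote by $\cQ_j(x)$ the family of cubes $Q(c,r)$ with
\[
|x-c|_\infty<(1-\theta_j)r,\qquad a\theta_j<r<b,
\]
and we define
\[
M_jf(x)=\sup_{Q\in\cQ_j(x)}\av{|f|}{Q},\qquad N_j=\|M_j\|_{L^p(w)\to L^p(w)}.
\]
Since the inequalities are strict, approximation from outside shows that cubes with rational $c$ and $r$ give the same supremum. The family $\cQ_0(x)$ contains $Q(x,r)$ for $a<r<b$. So it is enough to bound $N_0$ independently of $a$ and $b$.

We first note that
\begin{equation}\label{eq:apriori}
\sup_jN_j<\infty.
\end{equation}
Indeed, each $Q\in\cQ_j(x)$ satisfies $Q(x,a/4)\subset Q\subset Q(x,2b)$. Tile $\R^n$ by cubes $R$ of side $a/4$. By \eqref{eq:holder}, the integral of $(M_jf)^pw$ over $R$ is at most $K$ times the integral of $|f|^pw$ over $R+[-2b,2b]^n$. The overlap of the latter sets depends only on $n$ and $b/a$.

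Now let $m=2^{j+5}$. Divide every cube $Q$ into $m^n$ congruent closed cells $Q^\alpha$, where $\alpha\in\{1,\dots,m\}^n$ records the position of the cell in $Q$.

\begin{lemma}\label{lem:intersection}
Let $Q\in\cQ_j(x)$, and let $P$ be a cube at least as large as $Q$. For all $\alpha$ and all $f\geq0$,
\[
\int_{P^\alpha\cap Q^\alpha}f\,d\mu\leq2^n\mu(P\cap Q)\,M_{j+1}f(x).
\]
\end{lemma}

\begin{proof}
Write $Q=Q(c,r)$ and $r'=(1-2/m)r$. We may assume that there is a point $y\in P^\alpha\cap Q^\alpha$. Contract $P$ towards $y$ until it has the size of $Q$. The result is a cube $Q+v\subset P$ with $y\in Q^\alpha+v$, so $|v|_\infty\leq2r/m$. Hence $P\cap Q$ is a box with
\[
Q(c,r')\subset P\cap Q\subset Q(c,r).
\]
Its sides have lengths between $2r'$ and $4r'$. It is therefore the union of the $2^n$ cubes $Q(c',r')$ placed inside it at its corners. For each of them $|c'-c|_\infty\leq2r/m$. Since $\theta_{j+1}=\theta_j-4/m$, we get
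\[
|x-c'|_\infty<(1-\theta_j+2/m)r\leq(1-\theta_{j+1})r',\qquad a\theta_{j+1}<r'<b.
\]
So these cubes belong to $\cQ_{j+1}(x)$, and the integral of $f$ over each is at most $\mu(P\cap Q)M_{j+1}f(x)$.
\end{proof}

\subsection{The upper bound}

\begin{prop}[Iteration step]\label{prop:step}
For all $j\geq0$ we have $N_j^p\lesssim2^{jn(p+1)}KN_{j+1}$.
\end{prop}

\begin{proof}
Let $f\geq0$ with $\|f\|_{L^p(w)}=1$. By monotone convergence we may restrict the supremum in $M_jf$ to a finite family of cubes of positive measure. It then equals $\sum_Q\av fQ\one_{E_Q}$, where the sets $E_Q$ are disjoint and $Q\in\cQ_j(x)$ for $x\in E_Q$. In particular $E_Q\subset\frac12Q$. This function is at most the sum over $\alpha$ of
\[
T=T^\alpha=\sum_Q\lambda_Q\one_{E_Q},\qquad\lambda_Q=\frac1{\mu(Q)}\int_{Q^\alpha}f\,d\mu.
\]
We claim that for each $\alpha$,
\begin{equation}\label{eq:claim}
\|T\|_{L^p(w)}^{p+1}\lesssim KN_jN_{j+1}.
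\end{equation}
Summing over $\alpha$ then gives $N_j^{p+1}\lesssim m^{n(p+1)}KN_jN_{j+1}$, and the proposition follows because $N_j<\infty$.

To prove \eqref{eq:claim}, discard the cubes with $\lambda_Q=0$ and set
\[
\gamma_Q=\frac{\lambda_Q}{2\av\sigma Q},\qquad F_Q=\{y\in Q^\alpha:f(y)\geq\gamma_Q\sigma(y)\}.
\]
The integral of $f$ over $Q^\alpha\setminus F_Q$ is at most $\gamma_Q\sigma(Q)=\frac12\lambda_Q\mu(Q)$. Hence $\lambda_Q\mu(Q)\leq2\int_{F_Q}f\,d\mu$. Define
\[
\Phi=\sum_Qa_Q\one_{F_Q},\qquad a_Q=\lambda_Q^{p-1}\frac{w(E_Q)}{\mu(Q)}.
\]
By the Cauchy--Schwarz inequality and the normalization of $f$,
\begin{equation}\label{eq:cs}
\|T\|_{L^p(w)}^{2p}\leq4\Big(\int f\Phi\,d\mu\Big)^2\leq4\int_{\{f>0\}}\Phi^2f^{2-p}w^{-1}\,d\mu.
\end{equation}
Since $\sigma^{1-p}=w$, we have $f^{2-p}w^{-1}\leq\gamma_Q^{1-p}f$ on $F_Q$. The $A_p(\mu)$ condition gives
\[
a_Q\gamma_Q^{1-p}=2^{p-1}\av\sigma Q^{p-1}\frac{w(E_Q)}{\mu(Q)}\leq2^{p-1}K\frac{w(E_Q)}{w(Q)}.
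\]
We expand the square in \eqref{eq:cs} and use these two bounds on the smaller cube of each pair. Then we apply Lemma \ref{lem:intersection}, integrated over $x\in E_Q$ against $w\,d\mu$. With $\ell$ denoting side length, this yields
\begin{align*}
\|T\|_{L^p(w)}^{2p}
&\lesssim K\sum_Pa_P\sum_{Q:\,\ell(Q)\leq\ell(P)}\frac{w(E_Q)}{w(Q)}\int_{P^\alpha\cap Q^\alpha}f\,d\mu\\
&\lesssim K\sum_Pa_P\sum_Q\frac{\mu(P\cap Q)}{w(Q)}\int_{E_Q}(M_{j+1}f)\,w\,d\mu
=K\sum_Pa_P\int_PG\,d\mu,
\end{align*}
where
\[
G=\sum_Q\frac{\one_Q}{w(Q)}\int_{E_Q}(M_{j+1}f)\,w\,d\mu.
\]
Lemma \ref{lem:cover} shows that $\|G\|_{L^p(w)}\lesssim N_{j+1}$. Since $\av GP\leq M_jG$ on $E_P$,
\[
\sum_Pa_P\int_PG\,d\mu=\sum_P\lambda_P^{p-1}\av GP\,w(E_P)\leq\int T^{p-1}(M_jG)\,w\,d\mu\lesssim\|T\|_{L^p(w)}^{p-1}N_jN_{j+1}.
\]
This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Applying Proposition \ref{prop:step} $k$ times, we obtain
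\[
N_0\leq N_k^{p^{-k}}\prod_{j=0}^{k-1}\big(C_{n,p}2^{jn(p+1)}K\big)^{p^{-j-1}}.
\]
By \eqref{eq:apriori}, the first factor has upper limit at most $1$. Moreover $\sum_jjp^{-j}<\infty$ and $\sum_{j\geq0}p^{-j-1}=1/(p-1)$. Thus $N_0\lesssim K^{1/(p-1)}$, and we let $a\to0$ and $b\to\infty$.
\end{proof}

\section{A discrete configuration for balls}\label{sec2}

Call a positive sequence $(a_k)_{k\in\Z}$ \emph{regular} if $2^{2/3}\leq a_{k+1}/a_k\leq4$ for all $k$. We will use two regular sequences $S$ and $W$, and a finite set of points $y$, each with an integer \emph{rank} $\tau(y)$. A point of rank $k$ will eventually carry $\sigma$-mass about $S_k$ and $w$-mass about $W_k$. A finite set $A$ of such points is \emph{$C$-dominated} if it is empty or if
\[
\sum_{y\in A}S_{\tau(y)}\leq CS_\kappa\quad\text{and}\quad\sum_{y\in A}W_{\tau(y)}\leq CW_\kappa,\qquad\text{where }\kappa=\max_A\tau.
\]
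The $A_p^\circ$ condition will come from the fact that the points in any ball form a dominated set.

The construction is based on a tree of disjoint discs in a plane, in which the children of each disc form a necklace around it. Each disc is the trace of a large ball, and the point of highest rank in that ball is the center of the disc. The ball contains the points lying just above the necklace, but not the centers of the smaller discs. This allows many balls to average the same function while each is dominated by a different point.

Throughout the section $n\geq3$ and an integer $q\geq1$ are fixed, $L=2^q$, and implicit constants are absolute.

\subsection{The sequences}
Set $m_0=k_0=k_0^*=0$, and for $l\geq1$,
\begin{equation}\label{eq:param}
m_l=k_{l-1}^*+12\Big(lq+\sum_{i=1}^l(m_{i-1}+10)\Big),\qquad k_l=m_l+m_{l-1}+10,\qquad k_l^*=k_l+q.
\end{equation}
Define $\Gamma_k$ for $k\geq0$ and $W_k$ for $k\in\Z$ by $\Gamma_0=W_0=1$ and
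\[
\frac{\Gamma_{k+1}}{\Gamma_k}=\begin{cases}1,&k\in\bigcup_l[m_l,k_l),\\2,&\text{otherwise,}\end{cases}
\qquad
\frac{W_{k+1}}{W_k}=\begin{cases}2^{2/3},&k\in\bigcup_l[k_l,k_l^*),\\4,&\text{otherwise.}\end{cases}
\]
Let $e_l=\Gamma_{m_l}=\Gamma_{k_l}$, so that $e_0=1$ and $\Gamma_{k_l^*}=2^qe_l$ for $l\geq1$. Finally, put
\[
S_k=\max_{0\leq l\leq L}e_l\,\varphi(k-k_l^*),\qquad\varphi(i)=\min\{4^i,2^{2i/3}\}.
\]
Both $S$ and $W$ are regular.

\begin{lemma}\label{lem:numbers}
For $0\leq l\leq L$ we have $S_{k_l^*}=e_l$, and
\begin{equation}\label{eq:totals}
\sum_{j=0}^{m_l}\frac{e_l}{\Gamma_j}S_j\lesssim S_{k_l^*},\qquad\sum_{j=0}^{m_l}\frac{e_l}{\Gamma_j}W_j\lesssim W_{k_l^*}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:Gamma}
\Gamma_k\geq2^{11(k-k_l^*)/12}\,\Gamma_{k_l^*},\qquad k\geq k_l^*.
\end{equation}
Suppose that $\Gamma$ fails to double at some step in $[k_l^*,k)$, and let $i>l$ be the largest index with $m_i<k$. By \eqref{eq:param}, the number of such steps is at most $(m_i-k_{i-1}^*)/12\leq(k-k_l^*)/12$. This gives \eqref{eq:Gamma}.

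It follows that for $l'<l$,
\[
2^{2(k_l^*-k_{l'}^*)/3}\leq e_l/e_{l'}\leq2^{k_l^*-k_{l'}^*}.
\]
When $l'=0$, the lower bound also uses $q\leq k_l^*/12$. Hence the maximum defining $S_{k_l^*}$ is attained at the index $l$, and $S_{k_l^*}=e_l$.

Next, by \eqref{eq:Gamma} and $\Gamma_{k+1}\leq2\Gamma_k$,
\[
\sum_{j\geq0}\frac{S_j}{\Gamma_j}\leq\sum_{l=0}^L\frac{e_l}{\Gamma_{k_l^*}}\Big(\sum_{i\leq0}2^i+\sum_{i>0}2^{-i/4}\Big)\lesssim1+L2^{-q}=2.
\]
This proves the first estimate in \eqref{eq:totals}.

For the second, let $0\leq j\leq m_l$. If $W$ grows by the factor $2^{2/3}$ at some step in $[j,m_l)$, then $j<k_{l-1}^*$, and there are at most $lq\leq(m_l-j)/12$ such steps. In all cases $W_j\leq2^{-3(m_l-j)/2}W_{m_l}$. Since $e_l/\Gamma_j\leq2^{m_l-j}$, the sum is $\lesssim W_{m_l}\leq W_{k_l^*}$.
\end{proof}

\subsection{The points}
Write $R_l=2^{m_l}$ and $r_l=2^{k_l}$. For $l\geq1$ we have $r_l=2^{10}R_lR_{l-1}$, and we put $\rho_l=R_l-3R_{l-1}$. Closed discs in $\R^2$ are denoted by $D(c,\rho)$.

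A \emph{cluster} of level $0$ with center $c$ is the single point $c\in\R^2$, called a \emph{leaf}. A cluster $J$ of level $l\geq1$ with center $c_J$ consists of the disc $D_J=D(c_J,\rho_l)$ and of $R_l/r_{l-1}$ clusters of level $l-1$, its children. The centers of the children are equally spaced on the circle $|s-c_J|=R_l$. Fix one cluster of level $L$, and let $E$ be its set of leaves.

By induction, a cluster of level $l$ has $e_l$ leaves and lies within distance $2R_l$ of its center. Siblings of level $l$ have centers at least $4r_l$ apart, so distinct clusters of level $l$ are more than $3r_l$ apart. The children of $J$ do not meet $D_J$. Consequently \emph{the discs $D_J$ are pairwise disjoint and contain no leaves.} Moreover,
\begin{equation}\label{eq:leaves}
\#\big(E\cap D(s,2^k)\big)\sim\Gamma_k,\qquad s\in E,\quad0\leq k\leq k_L.
\end{equation}
Indeed, if $k_{l-1}\leq k\leq k_l$, the disc meets only one cluster of level $l$. The number of its children that the disc meets, and the number that it contains, are both comparable to $\min\{2^k,R_l\}/r_{l-1}=\Gamma_k/e_{l-1}$. The upper bound in \eqref{eq:leaves} holds trivially for $k>k_L$ too.

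For $0\leq k\leq k_L$ we define a set $E_k\subset\R^2$. If $k=k_l$, it is the set of centers of the clusters of level $l$; in particular $E_0=E$. Otherwise it is a maximal $2^k$-separated subset of $E$. In either case $E_k$ is $2^k$-separated, each leaf is within $2^k$ of $E_k$, and each point of $E_k$ is within $2^k/4$ of a leaf. The open discs of radius $2^j/2$ around the points of $E_j$ are disjoint, and each contains $\gtrsim\Gamma_j$ leaves. So \eqref{eq:leaves} gives, for $k\geq j$ and any disc $D$ of radius $\lesssim2^k$,
\begin{equation}\label{eq:count}
\#(E_j\cap D)\lesssim\Gamma_k/\Gamma_j\leq2^{k-j}.
\end{equation}

We write points of $\R^3\subset\R^n$ as $(s,t)\in\R^2\times\R$. Let $X$ consist of
\begin{itemize}
\item the points $(s,2^k)$ with $s\in E_k$ and $0\leq k\leq k_L$, which form \emph{layer} $k$ and have rank $k$;
\item the points $z_J=(c_J,0)$, with rank $k_l^*$ if $J$ has level $l\geq1$.
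\end{itemize}
For $J$ of level $l\geq1$, the point $x_J=(c_J,r_l)$ lies in layer $k_l$. Let $B_J\subset\R^n$ be the ball with center $x_J$ and radius $(r_l^2+\rho_l^2)^{1/2}$. Its trace on $\R^3$ is
\begin{equation}\label{eq:BJ}
|s-c_J|^2-\rho_l^2\leq2r_lt-t^2,
\end{equation}
so it cuts the plane $t=0$ along $D_J$. For a leaf $s$ of $J$, the left side of \eqref{eq:BJ} is at most $10R_lR_{l-1}<2r_l-1$. Also, $t<3r_l$ on $B_J$, and $z_{J'}\notin B_J$ for $J'\neq J$. Therefore
\begin{equation}\label{eq:BJprops}
\intr B_J\text{ contains at least $e_l$ points of layer }0,\qquad\max_{X\cap B_J}\tau=k_l^*.
\end{equation}

\subsection{Domination}
Let $\Omega=\bigcup_JB_J$. The main point is that every ball inside $\Omega$ behaves well.

\begin{lemma}\label{lem:dom}
There is an absolute constant $C_0\geq4$ with the following property. If $B\subset\Omega$ is a ball and $X\cap\intr B\subset A\subset X\cap B$, then $A$ is $C_0$-dominated.
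\end{lemma}

\begin{proof}
We may assume that $A$ has at least three points. Intersecting with $\R^3$, we may also assume that $n=3$. Let $B$ have center $(s_0,t_0)$ and radius $r$, and let $\kappa=\max_A\tau$. Since $\Omega\subset\{-r_L\leq t\leq3r_L\}$, we have $r\leq2r_L$.

The caps $B_J\cap\{t\leq0\}$ lie under the discs $D_J$, so they are disjoint compact sets. If the convex set $B\cap\{t\leq0\}$ is nonempty, it therefore lies in a single $B_J$, say of level $l$. Then $B$ cuts the plane $t=0$ along a disc $D(s_0,R)\subset D_J$, with $R^2=r^2-t_0^2$. In this case put $A'=A\setminus\{z_J,x_J\}$; all points of $A'$ are layer points $(s,t)$ with $s\notin D_J$. If $B\subset\{t>0\}$, put $R=0$ and $A'=A$.

It suffices to estimate the sums over $A'$, which is nonempty. In both cases,
\begin{equation}\label{eq:slice}
|s-s_0|^2\leq r^2-(t-t_0)^2\leq R^2+2rt,\qquad(s,t)\in A'.
\end{equation}

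\emph{Step 1: $r\leq2^{\kappa+10}$.} Fix $(s,t)\in A'$. If $t_0<r$, apply \eqref{eq:BJ} to the lowest point of $B$. Since $|s_0-c_J|\geq|s-c_J|-r\geq\rho_l-r$, we find
\[
2r_l(r-t_0)\leq\rho_l^2-|s_0-c_J|^2\leq2\rho_lr.
\]
Thus in all cases $t_0\geq(1-2^{-10})r$ and $R^2\leq2^{-9}r^2$.

If $t\geq2^{-10}r$ we are done, because $t\leq2^\kappa$. Otherwise $r>2^{10}$, and \eqref{eq:slice} gives $|s-s_0|\leq r/16$. Choose $k$ with $r/16<2^k\leq r/8$, so that $0\leq k\leq k_L$. Then choose $s'\in E_k$ with $|s'-s|\leq t/4+2^k$. As $t_0\leq r+t$, we have
\[
|s'-s_0|<0.2\,r,\qquad0<t_0-2^k<0.94\,r.
\]
So $(s',2^k)$ lies in $\intr B$, hence in $A$, and $r<2^{k+4}\leq2^{\kappa+4}$.

\emph{Step 2: the case where $\intr B$ contains no point $z_J$.} We claim that there is $u\in\R^2$ such that
\begin{equation}\label{eq:narrow}
|s-u|^2\leq8rt\qquad\text{for all }(s,t)\in A'.
\end{equation}
If $R=0$, take $u=s_0$. Otherwise translate so that $c_J=0$, and note that $R\leq|s_0|\leq\rho_l-R$. If $|s_0|\leq\rho_l/4$, then $|s-s_0|\geq3R$, and \eqref{eq:slice} shows that $u=s_0$ works again. If $|s_0|>\rho_l/4$, write $s_0=\lambda u$ with $|u|=\rho_l$ and $\frac14<\lambda\leq1$. Then
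\[
|s-s_0|^2=|u-s_0|^2+(1-\lambda)(|s|^2-\rho_l^2)+\lambda|s-u|^2\geq R^2+\tfrac14|s-u|^2,
\]
and \eqref{eq:narrow} follows from \eqref{eq:slice}.

By Step 1 and \eqref{eq:narrow}, the points of $A'$ in layer $j\leq\kappa$ lie over a disc of radius $\lesssim2^{(j+\kappa)/2}$. By \eqref{eq:count} there are $\lesssim2^{(\kappa-j)/2}$ of them. Regularity gives
\begin{equation}\label{eq:geom}
\sum_{j\leq\kappa}2^{(\kappa-j)/2}S_j\leq S_\kappa\sum_{j\leq\kappa}2^{-(\kappa-j)/6}\lesssim S_\kappa,
\end{equation}
and the same holds for $W$.

\emph{Step 3: the case $z_J\in\intr B$.} Now $\kappa\geq k_l^*$. By Step 1 and \eqref{eq:slice}, the points of $A'$ in layer $j$ lie over a disc of radius $\lesssim R_l+2^{(j+\kappa)/2}$. By \eqref{eq:count}, their number is $\lesssim2^{(\kappa-j)/2}$ if $j>m_l$, and $\lesssim2^{(\kappa-j)/2}+e_l/\Gamma_j$ if $j\leq m_l$. We conclude by \eqref{eq:geom} and \eqref{eq:totals}.
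\end{proof}

To deal with the balls that leave $\Omega$, we surround $\Omega$ by points of very high rank.

\begin{prop}\label{prop:config}
One can add finitely many ranked points to $X$ and then move all the points slightly, keeping their names and ranks, so that the following holds. For the resulting set $Z$ and some $\varepsilon>0$, with $U_y=B(y,\varepsilon)$:
\begin{enumerate}
\item $Z\cap B$ is $C_0$-dominated for every ball $B\subset\R^n$.
\item The balls $U_y$, $y\in Z$, are at mutual distance at least $2\varepsilon$, and no sphere meets $n+2$ of them.
\item If $J$ has level $l\geq1$ and $x\in U_{x_J}$, the translate of $B_J$ centered at $x$ contains $U_y$ for at least $e_l$ points $y$ of layer $0$. It meets no $U_y$ with $\tau(y)>k_l^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y_1,y_2,\dots$ be distinct points forming a dense subset of $\R^n\setminus(\Omega\cup X)$. We claim that some integer $h$ has the following property. If a ball $B$ contains none of the balls $B(y_i,1/h)$, $i\leq h$, and
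\[
\{y\in X:B(y,1/h)\subset B\}\subset A\subset\{y\in X:B(y,1/h)\cap B\neq\emptyset\},
\]
then $A$ is $C_0$-dominated.

If not, a single set $A$ that is not $C_0$-dominated occurs for infinitely many $h$, with balls $B_h$. It has at least two points. Along a subsequence the $B_h$ converge locally to a set $B\supset A$ that is a ball, a half-space or $\R^n$. Its interior contains no $y_i$. Since $\Omega$ is compact and $X$ is finite, $B$ must be a ball contained in $\Omega$. Also $X\cap\intr B\subset A$. This contradicts Lemma \ref{lem:dom}, and the claim follows.

Add $y_1,\dots,y_h$ to $X$. Give them distinct ranks, so large that $S$ and $W$ at each of these ranks exceed the corresponding sums over all of $X$. By regularity, any set containing one of the new points is $4$-dominated. Together with the claim, this shows that (1) holds after any displacement of the points by less than $1/h$.

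The points outside $B_J$, which include the $y_i$, are at positive distance from it. So (3) follows from \eqref{eq:BJprops} if the displacement and $\varepsilon$ are small enough.

Finally, choose the displacement so that any $n+2$ of the vectors $(1,y,|y|^2)$, $y\in Z$, are linearly independent. This condition is generic and open, and it fails for $n+2$ points on a sphere. Hence (2) holds for small $\varepsilon$.
\end{proof}

\section{Failure of weighted estimates for balls}\label{sec3}

In this section implicit constants depend only on $n$ and $p$.

\subsection{Assembling the configurations}
For each $q\geq1$, take the configuration of Proposition \ref{prop:config}, which we call the $q$-th \emph{block}. Shift the ranks so that different blocks use disjoint intervals of integers. After multiplying the two sequences of each block by constants, we may regard their restrictions to these intervals as parts of a single pair of regular sequences $S,W$. Extend $\log S$ and $\log W$ to real indices by linear interpolation, and put
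\[
V_\tau=W_\tau^{1/p}S_\tau^{1/p'}.
\]

Dilate each block, together with its radius $\varepsilon$, so that $V_{\tau(y)}\leq\varepsilon^n$ for all its points $y$. Then translate it so that its balls $U_y$, and the balls in Proposition \ref{prop:config}(3), lie in
\[
B\big((T_q,T_q^2,\dots,T_q^n),\,T_q/10\big).
\]
Here $T_q\geq1$ is large, and $T_{q+1}/T_q$ exceeds a large constant depending on $n$.

For $u$ in this ball, the entries of $(1,u,|u|^2)$ are comparable to $1,T_q,\dots,T_q^n,T_q^{2n}$. So in the determinant of $n+2$ such vectors from different blocks, listed by increasing $q$, the diagonal term is larger than all the others together. Thus a sphere meets at most $n+1$ blocks.

From now on $Z$ denotes the union of all the blocks. It has three properties.
\begin{enumerate}
\item[(a)] For every ball $B$, the set $Z\cap B$ is $3C_0$-dominated. Indeed, its part in each block is $C_0$-dominated, the top ranks of these parts are distinct, and $\sum_{i\geq0}2^{-2i/3}<3$.
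\item[(b)] A sphere meets at most $(n+1)^2$ of the balls $U_y$.
\item[(c)] A ball that meets two or more of the $U_y$ is at least as large as each $U_y$ that it meets.
\end{enumerate}

\subsection{The measure and the weight}
For $u$ in the interior of $U_y=B(y,\varepsilon)$, let
\[
\delta(u)=1-\frac{|u-y|}{\varepsilon},\qquad\tau(u)=\tau(y)+2n\log_2\delta(u),
\]
and define
\[
d\mu(u)=V_{\tau(u)}\,\delta(u)^{-\frac{n+1}2}\,\frac{du}{\varepsilon^n},\qquad w(u)=\frac{W_{\tau(u)}}{V_{\tau(u)}}.
\]
Elsewhere $\mu$ has no mass and $w=1$. Then $w\,d\mu$ and $\sigma\,d\mu$ are given by the same formula as $d\mu$, with $W$ and $S$ in place of $V$.

As a function of $\log\delta$, the logarithm of each of these three densities has slope between $\frac{4n}3-\frac{n+1}2>0$ and $4n$. So the densities are increasing and doubling in $\delta$, and they tend to $0$ with $\delta$. In particular the density of $\mu$ is continuous and at most $1$.

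\begin{lemma}\label{lem:Ap}
We have $[w]_{A_p^\circ(\mu)}\lesssim1$, and $w(U_y)\sim W_{\tau(y)}$, $\sigma(U_y)\sim S_{\tau(y)}$ for all $y\in Z$. If a ball $B$ meets at least two of the $U_y$, and only ones with $\tau(y)\leq k$, then $\mu(B)\lesssim V_k$.
\end{lemma}

\begin{proof}
Let $B$ be a ball with $\mu(B)>0$. For each $y$ with $\mu(B\cap U_y)>0$, let $\delta_y$ be the maximum of $\delta$ on $B\cap U_y$, and put
\[
\tau_y=\tau(y)+2n\log_2\delta_y,\qquad v_y=\varepsilon^{-n}\delta_y^{-\frac{n+1}2}|B\cap U_y|.
\]
The function $\delta$ is concave and nonnegative on the convex set $B\cap U_y$. Contracting this set by $\frac12$ towards the maximum point shows that $\delta\geq\delta_y/2$ on at least a $2^{-n}$ fraction of its volume. Therefore
\begin{equation}\label{eq:piece}
\mu(B\cap U_y)\sim v_yV_{\tau_y},\qquad w(B\cap U_y)\sim v_yW_{\tau_y},\qquad\sigma(B\cap U_y)\sim v_yS_{\tau_y}.
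\end{equation}
Taking $B=U_y$ gives the estimates for $w(U_y)$ and $\sigma(U_y)$. Since $WS^{p-1}=V^p$, \eqref{eq:piece} also gives the $A_p^\circ$ bound for balls that meet only one $U_y$.

Suppose that $B$ meets at least two of the $U_y$. Then (c) implies that $v_y\sim1$. This is clear if $y\in B$. If $y\notin B$, the set $B\cap U_y$ lies in a cap of $U_y$ of height $\delta_y\varepsilon$ and contains a cap of height $\delta_y\varepsilon/2$. Both caps have volume comparable to $\varepsilon^n\delta_y^{(n+1)/2}$.

Let $\kappa=\max_y\tau_y$. The points $y\in B$ have $\tau_y=\tau(y)$ and form a dominated set, by (a). For the remaining $y$ the sphere $\partial B$ meets $U_y$, so there are at most $(n+1)^2$ of them, by (b). Summing \eqref{eq:piece}, we get
\[
w(B)\lesssim W_\kappa,\qquad\sigma(B)\lesssim S_\kappa,\qquad\mu(B)\gtrsim V_\kappa.
\]
Hence $w(B)\sigma(B)^{p-1}\lesssim\mu(B)^p$. Finally, $\mu(B)\leq w(B)^{1/p}\sigma(B)^{1/p'}\lesssim V_\kappa$, which gives the last assertion.
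\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
By Lemma \ref{lem:Ap}, it only remains to show that $M_\mu^\circ$ is unbounded. We test it on the $q$-th block, using only balls that meet no other block. Multiplying $S$ and $W$ by constants multiplies $\mu$ and $w$ by constants, which does not affect the ratio of norms. So we may use the ranks and normalizations of Section \ref{sec2}.

Let $F$ be the union of the $U_y$ over layer $0$, and let $f=\sigma\one_F$. Since $S_0=1$,
\[
\|f\|_{L^p(w)}^p=\sigma(F)\sim e_L.
\]
Let $J$ have level $l$ with $1\leq l\leq L$, and let $x\in U_{x_J}$. By Lemma \ref{lem:Ap}, the ball $B$ of Proposition \ref{prop:config}(3) satisfies $\int_Bf\,d\mu\gtrsim e_l$ and $\mu(B)\lesssim V_{k_l^*}$. As $S_{k_l^*}=e_l$,
\[
M_\mu^\circ f(x)^p\gtrsim\frac{e_l^p}{W_{k_l^*}S_{k_l^*}^{p-1}}=\frac{e_l}{W_{k_l^*}}.
\]
On the other hand, $w(U_{x_J})\sim W_{k_l}=2^{-2q/3}W_{k_l^*}$. There are $e_L/e_l$ clusters of level $l$, and the sets $U_{x_J}$ are disjoint. Recalling that $L=2^q$, we obtain
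\[
\|M_\mu^\circ f\|_{L^p(w)}^p\gtrsim\sum_{l=1}^L\frac{e_L}{e_l}\,e_l\,2^{-2q/3}=2^{q/3}e_L\sim2^{q/3}\|f\|_{L^p(w)}^p.
\]
Letting $q\to\infty$ completes the proof.
\end{proof}

\begin{rem}
The weight just constructed belongs to no class $A_s^\circ(\mu)$ with $1<s<p$. Otherwise $M_\mu^\circ$ would be of weak type $(s,s)$ with respect to $w\,d\mu$, and interpolation with $L^\infty$ would contradict Theorem \ref{th:B}. So the classes $A_p^\circ(\mu)$ need not be open in $p$, even for absolutely continuous measures.
\end{rem}

\begin{rem}\label{rem:plane}
The construction needs $n\geq3$ because many clusters must be placed along the intersection of a sphere with a hyperplane. In $\R^2$ that intersection has only two points. We do not know whether $w\in A_p^\circ(\mu)$ implies the boundedness of $M_\mu^\circ$ on $L^p(w)$ for every Radon measure in the plane.
\end{rem}

\begin{thebibliography}{MMNO00}

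\bibitem[Buc93]{Buc93} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem[CF74]{CF74} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem[ChF83]{ChF83} M. Christ and R. Fefferman, \emph{A note on weighted norm inequalities for the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{87} (1983), 447--448.

\bibitem[Inf11]{Inf11} A. Infante, \emph{A remark on the maximal operator for radial measures}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2899--2902.

\bibitem[Jaw86]{Jaw86} B. Jawerth, \emph{Weighted inequalities for maximal operators: linearization, localization and factorization}, Amer. J. Math. \textbf{108} (1986), 361--414.

\bibitem[Ler08]{Ler08} A. K. Lerner, \emph{An elementary approach to several results on the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2829--2833.

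\bibitem[LPR17]{LPR17} T. Luque, C. P\'erez and E. Rela, \emph{Reverse H\"older property for strong weights and general measures}, J. Geom. Anal. \textbf{27} (2017), 162--182.

\bibitem[MMNO00]{MMNO00} J. Mateu, P. Mattila, A. Nicolau and J. Orobitg, \emph{BMO for nondoubling measures}, Duke Math. J. \textbf{102} (2000), 533--565.

\bibitem[Mor47]{Mor47} A. P. Morse, \emph{Perfect blankets}, Trans. Amer. Math. Soc. \textbf{61} (1947), 418--442.

\bibitem[Muc72]{Muc72} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem[OP02]{OP02} J. Orobitg and C. P\'erez, \emph{$A_p$ weights for nondoubling measures in $\R^n$ and applications}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2013--2033.

\bibitem[Sj\"o83]{Sjo83} P. Sj\"ogren, \emph{A remark on the maximal function for measures in $\R^n$}, Amer. J. Math. \textbf{105} (1983), 1231--1233.

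\end{thebibliography}

\end{document}
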